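\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\obs}[1]{\medskip\noindent{\it observation #1}:\\}

\begin{document}

\title{ON THE EXISTENCE OF HAMILTONIAN STRUCTURES FOR THE oHS SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{titlepage}
\maketitle

\begin{abstract}
Unless $a=1/2$, the original Hirota-Satsuma system has no Hamiltonian
operator of any order, differential or rational. For $a=1/2$ we find all its
rational recursion operators and show that its differential Hamiltonian
operator is unique up to a factor. For $a\neq0,1/2$ we find all its local
conservation laws.
\end{abstract}
\end{titlepage}

In the comment \cite{KAR} Karasu refuted the bi-Hamiltonian structure which
Roy \cite{ROY} had built for the original Hirota-Satsuma (oHS) system out of
that of the Ito system, and concluded that the oHS system is bi-Hamiltonian
only for $a=\frac12$. Here we prove that for $a\neq\frac12$ it does not have
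even one Hamiltonian structure. We also determine its recursion operators and
its conservation laws, and we exclude every relation with the Ito system of
the kind proposed in \cite{ROY}. No bound on the order is assumed.

The oHS system \cite{HIR} is
\begin{equation}\label{ohs}
u_t=a(u_{xxx}+6uu_x)+2bvv_x,\qquad v_t=-v_{xxx}-3uv_x ,
\end{equation}
and we take $b\neq0$ throughout. For each $a$ it conserves the densities
\[
I_1=u,\quad I_2=u^2+\tfrac23bv^2,\quad
I_3=(1+a)(u^3-\tfrac12u_x^2)+b(uv^2-v_x^2).
\]
For $a=\frac12$ it has a Lax pair \cite{DOD,WIL}, and it has the Hamiltonian
and symplectic operators \cite{FUC,OEV}
\begin{equation}\label{BJ}
\begin{aligned}
B&=\begin{pmatrix}E&Dv+vD\\ Dv+vD&-\frac3bE\end{pmatrix},
\qquad E=\tfrac12D^3+Du+uD,\\
J&=\begin{pmatrix}\frac12D+uD^{-1}+D^{-1}u&\frac{2b}3D^{-1}v\\[2pt]
\frac{2b}3vD^{-1}&\frac{2b}3D\end{pmatrix},
\end{aligned}
\end{equation}
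whose product $\mathcal R=BJ$ is a recursion operator. The Ito system
\cite{ITO}, $u_t=u_{xxx}+6uu_x+2vv_x$, $v_t=2(uv)_x$, has two differential
Hamiltonian operators, with ratio
\[
R[u,v]=\begin{pmatrix}D^2+4u+2u_xD^{-1}&2v\\ 2v+2v_xD^{-1}&0\end{pmatrix}.
\]
Roy's recursion operator for (\ref{ohs}) had the form $ARA^{-1}$.

For general $a$, Aiyer \cite{AIY} and G\"urses and Karasu \cite{GUR} found
that a recursion operator of degree four requires $a=\frac12$, and in
\cite{GUR} degree two is excluded. Ref.~\cite{KAR} examines the particular
operators of \cite{ROY}. G\"okta\c s and Hereman \cite{GOK} computed
polynomial conserved densities of low weight. The strongest integrability
result is due to Mikhailov, Novikov and Wang \cite{MNW}, who classified the
homogeneous polynomial two-component hierarchies with diagonal linear part
that start at order three or five. Their classification concerns symmetries.
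It does not decide whether (\ref{ohs}) is Hamiltonian, since a Hamiltonian
system need not have higher symmetries. We know of no earlier answer to this
question.

We use the following terms. Write $u_j=D^ju$, $v_j=D^jv$. A {\it local
function} is a meromorphic function of $x$, $t$ and finitely many $u_j,v_j$,
defined near an arbitrary fixed point. An {\it operator} is a formal series
$P=\sum_{j\le n}P_jD^j$ whose coefficients are local functions or matrices of
them. It is {\it rational} if for each entry $Q$ there is a differential
operator $C\neq0$ such that $CQ$ is differential. Scalar rational operators
form a skew field \cite{CDK}, so every finite expression in local functions,
$D$ and $D^{-1}$ is rational. If $K$ is the right hand side of (\ref{ohs}),
its Fr\'echet derivative $K'$ and $K^*=-(K')^\dagger$ are
\begin{align*}
K'&=\begin{pmatrix}a(D^3+6uD+6u_x)&2b(vD+v_x)\\ -3v_x&-D^3-3uD\end{pmatrix},\\
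K^*&=\begin{pmatrix}a(D^3+6uD)&3v_x\\ 2bvD&-D^3-3uD-3u_x\end{pmatrix}.
\end{align*}
Let $D_t$ be the total time derivative along (\ref{ohs}). A solution of
\begin{equation}\label{main}
D_t(P)=MP-PN
\end{equation}
is a {\it Noether operator} if $(M,N)=(K',K^*)$, a {\it recursion operator}
if $(M,N)=(K',K')$, and an {\it inverse Noether operator} if
$(M,N)=(K^*,K')$. We label these cases by $\epsilon=1,0,-1$. Equation
(\ref{main}) says that the flow preserves $P$. Thus a Hamiltonian operator of
the system is a Noether operator, and a symplectic operator is an inverse
Noether operator \cite{FF,OLV}. This is the only property of Hamiltonian
structures that we use. A density is {\it trivial} if its variational
derivative vanishes.

\medskip\noindent{\bf Theorem.} {\it
(i) Let $a\neq\frac12$. Then (\ref{ohs}) has no invertible and no nonzero
rational Noether or inverse Noether operator, and its rational recursion
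operators are the constant multiples of the identity. If also $a\neq0$, it has
no nonzero Noether or inverse Noether operator at all.

(ii) Let $a=\frac12$. The rational recursion, Noether and inverse Noether
operators are exactly $f(\mathcal R)$, $f(\mathcal R)B$ and
$B^{-1}f(\mathcal R)$, where $f$ is a rational function with constant
coefficients. The only differential Noether operators are the constant
multiples of $B$.

(iii) Let $a\neq0,\frac12$. Up to a trivial density, every local conserved
density of (\ref{ohs}) is a linear combination of $I_1,I_2,I_3$ and, when
$a=-1$, of $uv$.

(iv) Let $a$ be arbitrary, let $U,V$ be local functions and let $A$ be an
invertible rational operator. Then $AR[U,V]A^{-1}$ is not a recursion operator
of (\ref{ohs}).}
\medskip

The density $uv$ is elementary; the point of (iii) is that the list is
complete. Formal series and formal diagonalization come from the symmetry
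approach \cite{MSY}, which has given complete lists of conservation laws for
nonintegrable scalar equations, for instance in \cite{SV}. Observation 3 uses
the Gelfand-Dickey symbolic notation, as in \cite{MNW}. The main step is
observation 2. For $\epsilon=0$ its transport equation is the wave packet
condition which Kamchatnov \cite{KAM} calls asymptotic integrability. We
derive it from (\ref{main}), together with an extra term for $\epsilon=\pm1$
that obstructs a single Hamiltonian structure.

The proof consists of seven observations. A differential polynomial will mean
a polynomial in the $u_j,v_j$ with constant coefficients, and ``$v=0$'' means
that all $v_j$ vanish. We identify an operator with its symbol, obtained by
writing $k$ for $D$. The composition of $F$ and $G$ has the symbol
$\sum_j(\partial_k^jF)(D^jG)/j!$. We write $P(0)$ for the symbol at $u=v=0$.

\obs{1}
{\it Let $a\neq0$ and let $P\neq0$ solve (\ref{main}). Then the coefficients
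of $P$ are differential polynomials, the leading one is constant, and $P$ is
diagonal at $v=0$.}

Let $\mathcal A$ be the algebra of polynomials in $x,u_j,v_j$ whose
coefficients are functions of $t$. If $Df\in\mathcal A$ then
$f\in\mathcal A$. Indeed, the homotopy formula \cite{OLV} gives a primitive of
$Df$ in $\mathcal A$, and the kernel of $D$ consists of functions of $t$.

Put $\Lambda={\rm diag}(a,-1)$. The coefficient of $D^{j+3}$ in (\ref{main})
has the form
\begin{equation}\label{rec}
[\Lambda,P_j]+3\Lambda\,D(P_{j+1})=F_j ,
\end{equation}
where $F_j$ is linear in the $P_i$ with $i\ge j+2$ and their total
derivatives, with differential polynomial coefficients. For $a\neq-1$ these
equations express the off-diagonal part of $P_j$ and the diagonal part of
$D(P_j)$ through the $P_i$ with $i>j$. For $a=-1$ they express all of $D(P_j)$
in this way. By descending induction all coefficients lie in $\mathcal A$, and
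the leading one depends on $t$ alone.

Now set $v=0$, so that $M$ and $N$ are diagonal and each entry of $P$ solves a
scalar equation. Let $fD^n+gD^{n-1}+\dots$ be an off-diagonal entry. For
$a\neq-1$ we get $(a+1)f=0$. For $a=-1$ we get $Df=0$ and $Dg=\pm uf$, so
again $f=0$, because $u$ is not a total derivative. Hence these entries
vanish. A diagonal entry $Q$ satisfies
\begin{equation}\label{scal}
D_t(Q)=(\mu D^3+cuD+du_x)Q-Q(\mu D^3+cuD+d'u_x)
\end{equation}
with constants $\mu,c,d,d'$ and $\mu c\neq0$. The explicit derivatives
$\partial_xQ$, $\partial_tQ$ satisfy (\ref{scal}) too, and the leading
coefficient of any solution depends on $t$ alone.

We claim that $\sigma=Q(0)$ is independent of $x$ and $t$. It obeys
$\sigma_t=\mu(3k^2\sigma_x+3k\sigma_{xx}+\sigma_{xxx})$. So if the claim
fails, then for some $m$ and some $q(t)\neq0$
\[
\partial_xQ=qk^{m-2}+\dots,\qquad
\partial_tQ=3\mu qk^m+s_1k^{m-1}+s_2k^{m-2}+\dots
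\]
The coefficients of $k^{m+1}$ and $k^m$ in (\ref{scal}) for $\partial_tQ$ show
that $s_1$ and $s_2-(cm+d'-d)qu$ depend only on $x,t$. Apply
$\mathcal E=(\delta/\delta u)|_{u=0}$ to each coefficient of (\ref{scal}) for
$Q$. The left side gives
\[
\mathcal E(\partial_tQ)-a\,\mathcal E(\partial_x^3Q)=(cm+d'-d)qk^{m-2}+\dots
\]
On the right side the terms with $\mu$ are total derivatives, and the others
give
\[
(c+d'-d)\sigma_x+ck\,\partial_k\sigma_x+\dots=(cm-c+d'-d)qk^{m-2}+\dots
\]
Hence $cq=0$, a contradiction.

Thus $\partial_xP$ and $\partial_tP$ are solutions of (\ref{main}) which
vanish at $u=v=0$. The leading coefficient of a nonzero solution does not
vanish there, so both are zero. This proves the observation.

It follows that {\it a solution is determined by $P(0)$}. Give $u_j$ and $v_j$
the weight $j+2$ and $D$ the weight 1. The homogeneous components of a
solution are solutions, and the weight of a nonzero homogeneous solution
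equals its order.

\obs{2}
Call the number of $x$-derivatives in a monomial its {\it degree}, and let
$P^j$ be the part of degree $j$ of the symbol of $P$. Put
\[
w=bv^2,\qquad \kappa=2a+1,\qquad \Delta=(a+1)k^2+3\kappa u,\qquad
\theta=2bv/\Delta .
\]
Note that $\Delta\neq0$ for every $a$. Fractions are expanded in descending
powers of $k$.

{\it Let $a\neq0,\frac12$, and let $P$ have differential polynomial
coefficients and satisfy (\ref{main}) in degrees 0 and 1. If $\epsilon=\pm1$
then $P^0=0$. If $\epsilon=0$ then, for some constants $p_1,p_2$,}
\begin{equation}\label{proj}
P^0=\begin{pmatrix}p_1&(p_1-p_2)\theta\\0&p_2\end{pmatrix}.
\end{equation}

The degree 0 parts of $K'$ and $K^*$ are triangular. Their diagonal entries
are $\lambda_1=a(k^3+6uk)$ and $\lambda_2=-k^3-3uk$, and
$\lambda_1-\lambda_2=k\Delta$. Apply the gauge transformation
$M\mapsto G_M^{-1}(MG_M-D_t(G_M))$, and likewise for $N$, where
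\[
G_{K'}=\begin{pmatrix}1&-\theta\\0&1\end{pmatrix},\qquad
G_{K^*}=\begin{pmatrix}1&0\\ \theta&1\end{pmatrix}.
\]
Equation (\ref{main}) is preserved if $P$ is replaced by $G_M^{-1}PG_N$. The
new $K'$ and $K^*$ are diagonal in degree 0. Since $\theta v_x=w_x/\Delta$,
their diagonal entries up to degree 1 are
\begin{align*}
K':&\quad \lambda_1+6au_x-3w_x/\Delta, &&\lambda_2+3w_x/\Delta,\\
K^*:&\quad \lambda_1+3w_x/\Delta, &&\lambda_2-3u_x-3w_x/\Delta .
\end{align*}
In degree 0, (\ref{main}) says that the new $P^0$ is ${\rm diag}(p_1,p_2)$,
with $p_i\in\mathbb C(u,v)((k^{-1}))$. The diagonal of its degree 1 part is
the transport equation
\begin{equation}\label{tr}
\dot p_i-(\partial_k\lambda_i)Dp_i+(\partial_kp_i)D\lambda_i
=\epsilon\,\Gamma_i\,p_i ,
\end{equation}
where $\Gamma_1=6au_x-6w_x/\Delta$, $\Gamma_2=3u_x+6w_x/\Delta$, and the dot
is the derivative along $\dot u=6auu_x+w_x$, $\dot w=-3uw_x$. With
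$\partial_w=(2bv)^{-1}\partial_v$, introduce
\begin{align*}
Y_1&=k\partial_k-\tfrac12k^2\partial_u, &
X_1&=\partial_u-3(ak^2+\kappa u)\partial_w,\\
Y_2&=k\partial_k-(k^2+\kappa u)\partial_u, &
X_2&=\partial_u+3k^2\partial_w .
\end{align*}
The left sides of (\ref{tr}) are $6a(Y_1p_1)u_x+(X_1p_1)w_x$ and
$-3(Y_2p_2)u_x+(X_2p_2)w_x$. For every $a$ we have
\begin{align}
[Y_1,X_1]&=-\tfrac32(2a-1)k^2\partial_w, &
Y_1\Delta&=-\tfrac12(2a-1)k^2,\label{c1}\\
[Y_2,X_2]&=2X_2+(2a-1)\partial_u, &
Y_2\Delta&=-(4a+1)k^2-3\kappa^2u.\label{c2}
\end{align}

Suppose $p_1\neq0$ and write $\ell=\log p_1$; only the derivatives of $\ell$
occur. Then $Y_1\ell=\epsilon$ and $X_1\ell=-6\epsilon/\Delta$. Since
$a\neq\frac12$, (\ref{c1}) gives $\ell_w=2\epsilon/\Delta^2$. But $Y_1$
commutes with $\partial_w$, so $Y_1\ell_w=0$. As $Y_1\Delta\neq0$, this forces
$\epsilon=0$, and then $\ell_w=\ell_u=\ell_k=0$.

Suppose $p_2\neq0$ and write $\ell=\log p_2$. Then $Y_2\ell=-\epsilon$ and
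$X_2\ell=6\epsilon/\Delta$. From (\ref{c2}) and
$(Y_2+2)\Delta=-(2a-1)(k^2+3\kappa u)$ we get
\[
\ell_u=6\epsilon(k^2+3\kappa u)/\Delta^2,\qquad \ell_w=2a\epsilon/\Delta^2 .
\]
Again $Y_2\ell_w=0$, while $Y_2\Delta\neq0$ and $a\neq0$. So $\epsilon=0$ and
$p_2$ is constant. Undoing the gauge transformation proves the observation.

Observations 1 and 2 show that {\it for $a\neq0,\frac12$ every Noether and
every inverse Noether operator is zero}.

\obs{3}
Let $Q$ be a scalar operator with differential polynomial coefficients which
vanishes at $v=0$. In the part of its symbol that is linear in the fields,
replace $v_j$ by $\xi^j$, and call the result $\chi(k,\xi)$.

{\it If $Q$ is rational and $\chi$ is a homogeneous rational function, then
$\chi$ has no poles outside $k(k+\xi)=0$.}

The condition that $CQ$ be differential is a homogeneous linear algebraic
system for the coefficients of $C$, and its matrix consists of differential
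polynomials. So $C\neq0$ can be chosen with differential polynomial
coefficients. Keeping the terms with the fewest factors $u_j,v_j$, we may then
replace $Q$ by its linear part. Let $C=\sum_{j\le n}C_jD^j$ with $C_n\neq0$,
let $r$ be the degree of homogeneity of $\chi$, and expand
$(k+\xi)^j\chi=\sum_mc_{jm}\xi^{m+j+r}k^{-m}$. For $m>0$ the coefficient of
$D^{-m}$ in $CQ$ is
\[
\sum_{j\le n}c_{jm}\,C_j\,v_{m+j+r}=0 .
\]
For large $m$ these variables do not occur in any $C_j$, so $c_{nm}=0$. Hence
$(k+\xi)^n\chi$ is a Laurent polynomial in $k$, which proves the observation.

Let $a\neq0$ and let $P$ be a recursion operator with
$P(0)={\rm diag}(c_1,c_2)k^n$. The linear terms of the $(2,1)$ entry of
(\ref{main}) give, for that entry of $P$,
\begin{equation}\label{chi}
\chi=\frac{3\xi\,[\,c_2(k+\xi)^n-c_1k^n\,]}{k\,[\,(a+1)k^2+3k\xi+3\xi^2\,]}.
\end{equation}
For $a\neq0,\frac12$ every recursion operator is of this type with $n=0$ and
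$c_i=p_i$, by observations 1 and 2. If $a=-1$ then $\theta=-2bv/(3u)$ is not a
polynomial, so (\ref{proj}) gives $p_1=p_2$. If $a\neq-1$, the quadratic in
(\ref{chi}) is not divisible by $k$ and is not a multiple of $(k+\xi)^2$, so a
rational $P$ again has $p_1=p_2$. Then $P$ is $p_1$ times the identity. This
completes (i) for $a\neq0$.

\obs{4}
{\it Part (i) holds also for $a=0$.}

Here (\ref{tr}) has nonzero solutions, and a further obstruction is needed.
Rescale $v$ so that $2b=1$. Put $\phi=v_x$ and $H=D^2+3u$; the symbol of $H$
is $\Delta$. Direct multiplication gives
\[
Z=\Omega^{-1}(K'\Omega-D_t(\Omega))=
\begin{pmatrix}-3vH^{-1}\phi&\phi_{xx}-\phi D^2\\ 3H^{-1}\phi&-DH\end{pmatrix},
\quad \Omega=\begin{pmatrix}1&v\\0&-H\end{pmatrix}.
\]
Define operators $T,\tilde T$ of negative order by
\begin{align*}
D_t(T)+TL&=Z_{11}T+Z_{12}, & L&=Z_{22}+Z_{21}T,\\
D_t(\tilde T)+\tilde T\tilde L&=Z_{22}\tilde T+Z_{21}, &
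\tilde L&=Z_{11}+Z_{12}\tilde T .
\end{align*}
The term $-D^3$ of $Z_{22}$ determines their coefficients one after another.
These are differential polynomials, odd in $v$, with no part of degree 0.
Their linear parts are
\begin{equation}\label{chiT}
\chi_T=\frac{\xi(k-\xi)}{k^2-k\xi+\xi^2},\qquad
\chi_{\tilde T}=\frac{3\xi}{k(k+\xi)^2(k^2+3k\xi+3\xi^2)},
\end{equation}
so neither $T$ nor $\tilde T$ is rational, by observation 3.

The gauge transformation by
$\Theta=\Omega\left(\begin{smallmatrix}1&T\\ \tilde T&1\end{smallmatrix}\right)$
takes $K'$ to ${\rm diag}(\tilde L,L)$. For $\epsilon=1,0,-1$ write $P$ as
$\Theta\hat P\Theta^\dagger$, $\Theta\hat P\Theta^{-1}$ and
$(\Theta^\dagger)^{-1}\hat P\Theta^{-1}$ respectively. Then $\hat P$ solves
(\ref{main}) with ${\rm diag}(\tilde L,L)$ in place of $K'$. It is diagonal,
because $L$ has order 3 and $\tilde L$ has negative order.

Let $Q=\hat P_{22}$. The operator $L+DH$ has negative order and vanishes at
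$v=0$. So the proof of observation 1 applies to $Q$, with $\mu=-1$ and $c=-3$
in (\ref{scal}). Thus $Q$ has differential polynomial coefficients and is
determined by $Q(0)$. All terms of $L+DH$ have degree at least 2, so $Q^0$
satisfies (\ref{tr}) with $i=2$ and $-3u_x$ in place of $\Gamma_2$. That is,
$Y_2Q^0=\epsilon Q^0$ and $X_2Q^0=0$. By (\ref{c2}), $Q^0$ is a constant
multiple of $k^\epsilon$. For $\epsilon=0$ it follows that $Q$ is constant.

We show that $Q=0$ for $\epsilon=\pm1$. Otherwise, after inverting and
rescaling $Q$ as needed, $D_t(Q)=LQ+QL^\dagger$ and $Q(0)=k$. At $v=0$ the
operator $D$ solves this equation, so $Q|_{v=0}=D$. Let $\tau$ be the part of
$T$ linear in the $v_j$, and $F$ the part of $Q$ quadratic in the $v_j$. Then
\begin{gather}
d_t\tau-\tau DH=\phi_{xx}-\phi D^2,\nonumber\\
d_tF+DHF-FHD=W-W^\dagger,\qquad W=3H^{-1}\phi\,\tau D,\label{F}
\end{gather}
where $d_t$ is the derivative along $u_t=0$, $v_t=-\phi_{xx}-3u\phi$. The
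operator $W$ does not contain the undifferentiated $v$. So $\partial F/\partial
v$ solves (\ref{F}) with zero right side. Its leading coefficient would be both
constant and linear in the $v_j$, hence $\partial F/\partial v=0$.

We may therefore take $u$ and $\phi$ as the fields, and in this paragraph
degrees count derivatives of $u$ and $\phi$. With $\psi=\phi^2$, the
composition rule gives in turn
\begin{gather*}
\tau^0=\frac{k\phi}{\Delta},\qquad
\tau^1=-\frac{3u\phi_x}{\Delta^2}-\frac{3(3\Delta-2k^2)u_x\phi}{\Delta^3},\\
W^0=\frac{3k^2\psi}{\Delta^2},\qquad
W^1=-\frac{3k(4k^2+3u)\psi_x}{2\Delta^3}
+\frac{27k(2k^2-\Delta)u_x\psi}{\Delta^4},\\
(W-W^\dagger)^1=2W^1-\partial_kD(W^0)
=-\frac{3k\,[(2k^2+9u)\psi_x+6u_x\psi]}{\Delta^3}.
\end{gather*}
Write $F^0=g(k,u)\psi$. The degree 1 part of the left side of (\ref{F}) is
$3k^2g\,\psi_x-3(Y_2g+g)u_x\psi$. Hence
\[
g=-\frac{2k^2+9u}{k\Delta^3}=-2k^{-5}+9uk^{-7}+\dots,\qquad
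Y_2g+g=\frac{6k}{\Delta^3}.
\]
At $u=0$ the second equation reads $-k^{-5}=6k^{-5}$, which is false.

So $\hat P={\rm diag}(\hat P_{11},0)$, after subtracting a constant from $P$
if $\epsilon=0$. In particular $P$ is not invertible. For $\epsilon=1,0$ the
second row of $\Omega^{-1}P$ is $\tilde T$ times the first. For $\epsilon=-1$
the second column of $P\Omega$ is the first times $-T$. If $P$ were rational
and nonzero, $\tilde T$ or $T$ would be rational, contrary to (\ref{chiT}).
This proves (i).

\obs{5}
{\it For $a=\frac12$ the operators (\ref{BJ}) generate all rational solutions
of (\ref{main}), as stated in (ii).}

Let $P$ be a rational recursion operator of order $n$. Its component of top
weight $n$ is a recursion operator. That component is rational: for each entry
choose $C$ with differential polynomial coefficients, as in observation 3, and
keep the terms of top weight. Let ${\rm diag}(c_1,c_2)$ be its leading
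coefficient. The quadratic in (\ref{chi}) now vanishes for
$k/(k+\xi)=1\pm i$, so observation 3 gives
\[
c_2=c_1(1+i)^n=c_1(1-i)^n .
\]
Thus $n=4m$ and $c_2=(-4)^mc_1$. Since
$\mathcal R(0)={\rm diag}(\frac14,-1)k^4$, this component is a constant
multiple of $\mathcal R^m$. Subtracting it and repeating, we obtain
$P=f(\mathcal R)$ with a series $f(z)=\sum_{j\le m}f_jz^j$. The $(1,1)$ entry
of $P(0)$ is $f(k^4/4)$. It is a rational function of $k$, as one sees by
keeping the terms of $CP_{11}$ with the fewest factors. Hence $f$ is rational.
Conversely, every rational $f$ gives a rational recursion operator. The other
two lists follow because $B$ is an invertible rational Noether operator.

Suppose that $f(\mathcal R)B$ is differential. At $v=0$ its $(1,1)$ entry is
$\frac12f(R_0^2/4)R_0D$, where $R_0=D^2+4u+2u_xD^{-1}$. Setting $u=0$ shows
that $f$ is a polynomial. By a formula of Enriquez, Orlov and Rubtsov
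\cite{EOR} (see also \cite{MN}), for $n\ge2$ the part of negative order of
$R_0^nD$ is
\[
-4\sum_{i+j=n-2}S_iD^{-1}S_j ,
\]
where $S_i=R_0^i(u_x)=u_{2i+1}+\dots$, $i\ge0$, are the KdV flows. The
coefficient $-4\sum S_iS_j$ of $D^{-1}$ has a nonzero quadratic part and has
weight $2n+2$. Terms with different $n$ cannot cancel, so $f$ is constant.
This proves (ii).

\obs{6}
{\it For $a\neq0,\frac12$ the list of conserved densities in (iii) is
complete.}

The gradient $G=(G_1,G_2)$ of a conserved density $\rho$ satisfies
$D_tG=K^*G$. Its Fr\'echet derivative $P=G'$ is a self-adjoint differential
operator, and linearization gives
\begin{equation}\label{lin}
D_t(P)=K^*P-PK'+S,\qquad
S=\begin{pmatrix}6aD(G_1)&3G_2D\\ -3D\circ G_2&2bD(G_1)\end{pmatrix}.
\end{equation}
Since $S$ has order at most 1, (\ref{rec}) still holds for $j\ge-1$. So all
coefficients of $P$ lie in $\mathcal A$ and the leading one depends on $t$
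alone. By (\ref{lin}) the coefficients of $S$ lie in $\mathcal A$, and hence
so do $G_1,G_2$. Give $x$ the weight $-1$. Then $G$ has finitely many
homogeneous components, and the explicit $t$-derivative of each one is a linear
expression in the component of weight three less. Thus $G$ is polynomial in
$t$ as well, and we may take $\rho$ to be a polynomial.

Assume first that $\rho$ is nontrivial and free of $x,t$. We may take it
homogeneous, and even or odd in $v$. If $P=0$ then $\rho$ is equivalent to a
multiple of $u$, since $v$ is not conserved. Otherwise $P$ has some order $n$
and a constant leading coefficient $P_n\neq0$, so $\rho$ has weight $n+4$. For
$n=0$, $\rho$ is equivalent to a quadratic form in $u,v$. Modulo total
derivatives,
\begin{gather*}
D_t(u^2)\equiv4buvv_x,\qquad D_t(v^2)\equiv-6uvv_x,\\
D_t(uv)\equiv(a+1)v(u_{xxx}+6uu_x),
\end{gather*}
which leaves $I_2$, and $uv$ when $a=-1$.

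Let $n\ge1$. Then $P_n$ is diagonal, because the argument for this in
observation 1 uses only the coefficients of $D^j$ with $j\ge n+1$. So $\rho$
is even in $v$, and $n=2m$ by self-adjointness. In particular $G$ has no part
of degree 1. Let $h(u,w)$ be the degree 0 part of $\rho$, and write
\[
P^0=\begin{pmatrix}\alpha&2bv\beta\\2bv\beta&\gamma\end{pmatrix}
\]
with polynomials $\alpha,\beta,\gamma$ in $k^2,u,w$. Since $\dot h$ is a total
derivative,
\begin{equation}\label{h}
h_{uu}=3h_w+3\kappa uh_{uw}.
\end{equation}
Hence at $w=0$ we have $h_w=eu^m$ and $h_{uu}=cu^m$, with a constant $e$ and
$c=3e(1+\kappa m)$. The $(1,2)$ entry of (\ref{lin}) in degree 0 and its
diagonal entries in degree 1 give
\begin{gather}
\Delta\beta=\alpha-3h_w,\qquad (Y_1+1)\alpha=h_{uu},\qquad
X_1\alpha=6\beta+6ah_{uw},\label{al}\\
(Y_2-1)\gamma=-\tfrac23bh_{uu}\quad\mbox{at }v=0.\label{ga}
\end{gather}
The operator $Y_1+1$ is injective on polynomials, as the lowest power of $k$
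shows. Solving the second equation in (\ref{al}), we get $\alpha=\Phi h_{uu}$,
where $\Phi=1+\frac16k^2\partial_u+\frac1{60}k^4\partial_u^2+\dots$

We claim that $e\neq0$. If $e=0$ then $c=0$, and $\alpha$ vanishes at $v=0$.
If moreover $h=0$, then $S$ has no terms of degree 0 or 1, and observation 2
gives $P^0=0$. If $h\neq0$, let $u^iw^j$ be its monomial with the least $j$.
Then $j\ge2$, and (\ref{h}) gives $1+\kappa i=0$, so $\kappa<0$. Write
$\gamma|_{v=0}=\sum_{l=0}^m g_lk^{2l}u^{m-l}$. We have $g_0=2be=0$, and
(\ref{ga}) reads
\[
[\,2l-1-\kappa(m-l)\,]\,g_l=(m-l+1)\,g_{l-1},\qquad 1\le l\le m .
\]
The bracket is positive, so $\gamma$ also vanishes at $v=0$. In both cases
$P_n=0$, a contradiction.

The density $I_3$ has $m=1$ and $e=1$. So for $m=1$ the claim shows that
$\rho-eI_3$ is trivial. Let $m\ge2$, normalize $e=1$ and put $y=\Phi u^m$.
Eliminating $\beta$ from (\ref{al}) at $w=0$ gives
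\begin{equation}\label{id}
\Delta\,[\,cy_u-3(ak^2+\kappa u)y_{uu}-6amu^{m-1}\,]=6(cy-3u^m).
\end{equation}
The bracket equals $6mu^{m-1}+m(m-1)(\frac32-a)u^{m-2}k^2+O(k^4)$. The
coefficient of $k^2$ in (\ref{id}) therefore gives
$\kappa(m-1)(2a-1)=0$, so $a=-\frac12$. Then $\Delta=k^2/2$ and $c=3$, and the
coefficient of $k^4$ gives $m(m-1)=\frac3{10}m(m-1)$, which is false. This
settles the densities free of $x,t$.

If some gradient depends on $x$ or $t$, repeated explicit differentiation
produces a conserved density $x\rho_1+t\rho_2+\rho_3$. Here the $\rho_i$ are
free of $x,t$, and $\rho_1,\rho_2$ are combinations of the listed densities,
not both zero. If $D_t\rho_1=D\eta$, conservation means
$\eta\equiv\rho_2+D_t\rho_3$. We may assume that all three $\rho_i$ have the
same parity in $v$, and that their weights are $j$, $j+2$, $j-1$ with
$j\in\{0,2,4,6\}$. The only nontrivial densities of odd weight at most 5 are
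equivalent to multiples of $uv_x$, whose parity is opposite to that of $I_3$.
So $\rho_3$ is trivial, $\eta\equiv\rho_2$ and $\rho_1\neq0$. For
$\rho_1=I_1,\ I_2,\ uv,\ I_3$ the degree 0 part of $\eta$ is, respectively,
\[
3au^2+bv^2,\qquad 4au^3,\qquad \tfrac23bv^3-3u^2v,\qquad
\tfrac12b^2v^4+\dots
\]
For $a\neq0,\frac12$ none of these is the degree 0 part of a combination of
the listed densities. This proves (iii).

\obs{7}
{\it No rational conjugate of the Ito recursion operator is a recursion
operator of the oHS system.}

The leading coefficient of $R[U,V]$ is ${\rm diag}(1,0)$, so its $j$th power
has order $2j$. The $j$th power of $AR[U,V]A^{-1}$ therefore has order
$2j+O(1)$. By (i) and (ii), the $j$th power of a nonzero rational recursion
operator of (\ref{ohs}) has order $4mj$ for a fixed integer $m$. This proves
(iv). In particular, no differential substitution $(U,V)=\Psi[u,v]$ with
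invertible Fr\'echet derivative takes (\ref{ohs}) into the Ito system, since
$A=(\Psi')^{-1}$ would contradict (iv).

\medskip
In conclusion, the construction of \cite{ROY} cannot be repaired by another
choice of rational operators. The oHS system has a differential or rational
Hamiltonian structure if and only if $a=\frac12$. Even then, unlike the Ito
system, it has only one differential Hamiltonian operator up to a factor. For
the degenerate value $a=0$ we have not classified the conservation laws, nor
the formal solutions of (\ref{main}) that are neither invertible nor rational.
Operators whose coefficients contain additional nonlocal variables lie outside
the class considered here.

\end{document}
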